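\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\case}[1]{\smallskip\noindent{\bf #1}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Superpotentials with a null vertex]{Superpotentials with a Null Vertex:\\ A Short Proof for Two and Three Summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
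Dancer and Wang classified the superpotentials of scalar curvature type with a null
vertex for the cohomogeneity one Ricci-flat equations, when the principal orbit has two
or three isotropy summands. We give a short self-contained proof of their theorem. It
examines one edge of the Newton polygon of the superpotential at a time, and needs neither
a list of polygons nor computer algebra. For three summands it also removes the hypothesis
that the isotropy algebra is not maximal.
\end{abstract}

\maketitle

\section{\bf The Problem and the Main Theorem}

This paper gives a new proof of the theorem with which Dancer and Wang \cite{DW11}
completed their classification of superpotentials for the cohomogeneity one Ricci-flat
equations. We begin by describing the problem and the earlier results. We then state the
theorem and compare our argument with the original one.

Let $G$ be a compact Lie group and $K$ a closed subgroup, with $G/K$ connected and of
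dimension $n$. Suppose that the isotropy representation is a sum
$\p_1\oplus\cdots\oplus\p_r$ of pairwise inequivalent irreducible real summands. Put
$d_i=\dim\p_i$ and $d=(d_1,\dots,d_r)$. Every invariant metric is obtained from a fixed
normal metric by scaling each $\p_i$ by a factor $e^{q_i}$, and its scalar curvature has
the form
\[
 {\sf S}=\sum_{w\in\W}A_w\,e^{w\cdot q},\qquad A_w\neq0 .
\]
We call the elements of the finite set $\W\subset\Z^r$ \emph{weights}, and put $A_x=0$ for
$x\notin\W$. The nonzero entries of a weight are $-1$ (type I), or $1,-1,-1$ (type II), or
$1,-2$ (type III). As in \cite{DW08} and \cite{DW11}, we assume throughout that
$\conv(\W)$ has dimension $r-1$.

The Ricci-flat equations for a metric $dt^2+g_t$ with principal orbit $G/K$ form a
Hamiltonian system with a zero energy constraint \cite{DW00}. A \emph{superpotential} is a
global solution $u(q)$ of the corresponding Hamilton--Jacobi equation
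\[
 J(\nabla u,\nabla u)=e^{d\cdot q}\,{\sf S},\qquad
 J(p,p)=\frac1{n-1}\Big(\sum_i p_i\Big)^2-\sum_i\frac{p_i^2}{d_i}.
\]
Here $J$ has signature $(1,r-1)$. A superpotential singles out a first order subsystem of
the Einstein equations, which often expresses special holonomy. It is of \emph{scalar
curvature type} if, after an additive constant is discarded,
\[
 u=\sum_{\bar c\in\CC}F_{\bar c}\,e^{\bar c\cdot q}
\]
with $\CC\subset\R^r\setminus\{0\}$ finite and all $F_{\bar c}$ real and nonzero. For such
$u$ the equation says that
\begin{equation}\label{eqF}
 \sum_{\bar a+\bar c=d+x}J(\bar a,\bar c)F_{\bar a}F_{\bar c}=A_x
 \qquad\text{for all }x\in\R^r .
\end{equation}

The classification divides according to whether $\conv(\CC)$ has a $J$-null vertex. For
connected $G$ and $K$, the case without a null vertex was settled in \cite{DW05}. The case
with a null vertex and $r\geq4$ was settled in \cite{DW08}, and gives only a family
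related to the Calabi--Yau condition. The remaining case is Theorem 1.14 of \cite{DW11}
(see also the survey \cite{W}). We prove it in the following form.

\begin{thm}\label{main}
Let $G/K$ be as above, with $r=2$ or $3$. If $r=2$, assume that $\kf$ is not a maximal
${\rm Ad}_K$-invariant subalgebra of $\g$. Suppose there is a superpotential of scalar
curvature type for which $\conv(\CC)$ has a null vertex. Then $\CC=\frac12(d+C)$, where up
to a permutation of the summands one of the following holds:
\begin{enumerate}
\item $\W=\{(-1,0,0),(0,-1,0),(0,0,-1)\}$, $d=(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, and\\
 $C=\{(1,-1,-1),(-1,1,-1),(-1,-1,1)\}$;
\item $\W=\{(0,-1,0),(0,0,-1),(1,-2,0),(1,0,-2)\}$, $d_1=1$, and\\
 $C=\{(-1,0,0),(1,-2,0),(1,0,-2)\}$;
\item $\W=\{(-1,0),(0,-1)\}$, $\frac4{d_1}+\frac1{d_2}=1$, and $C=\{(-2,1),(0,-1)\}$;
\item $\W=\{(0,-1),(1,-2)\}$, and either $d_1=1$ and $C=\{(-1,0),(1,-2)\}$,\\ or
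 $\frac4{d_1}+\frac9{d_2}=1$ and $C=\{(2,-3),(0,-1)\}$.
\end{enumerate}
Conversely, a superpotential with these exponents always exists in cases $(1)$, $(3)$ and
$(4)$. It exists in case $(2)$ if and only if
\begin{equation}\label{euler}
 \frac{A_{(0,-1,0)}^2}{d_2\,A_{(1,-2,0)}}=\frac{A_{(0,0,-1)}^2}{d_3\,A_{(1,0,-2)}} .
\end{equation}
It is unique up to sign and an additive constant. There are no other superpotentials of
scalar curvature type for these orbits, except when $d=(5,5)$ in case $(3)$ or $d=(1,2)$ in
case $(4)$.
\end{thm}

\begin{rmk}\label{reading}
(a) The list of $\W$ and $d$ is that of \cite{DW11}, where $\kf$ is assumed to be
non-maximal for $r=3$ as well.

(b) The hypothesis is worded in \cite{DW11} as the presence of a null vector in $\CC$. A
null vertex is meant. This is how the two halves of the classification are separated there,
and the proof starts by separating the null vector from $\conv(\frac12(d+\W))$. The list
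would be incomplete under the literal reading.

(c) Existence and uniqueness are asserted in \cite{DW11} without mention of
(\ref{euler}) or of the two exceptional values of $d$. These provisos cannot be omitted.
Examples for (b) and (c) are given in Remark \ref{examples}.
\end{rmk}

The proof in \cite{DW11} lists $28$ possible polygons $\conv(\W)$. For each of them it
considers the possible positions of a null vertex. This leads to many Diophantine equations
of high degree, some of which are treated by computer, and it relies on a number of theorems
from \cite{DW08}. We work instead with the edges of $\conv(\CC)$ at a null vertex. We use
only the equations (\ref{eqF}) on such an edge and on the nearest parallel row of
exponents. These already decide which edges can occur, so the shape of $\conv(\W)$ never has
to be specified. Some case checking remains, chiefly two tables of eight rows each, and all
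of it is done below by hand.

The framework is due to Dancer and Wang, although we use none of their lemmas without proof.
Lemma \ref{plane} is Theorem 1.5 of \cite{DW08}. Rule (R2), Lemma \ref{support}, the three
kinds of edge and the positivity in Lemma \ref{tangent} correspond to results in
\S\S1, 3 and 4 of that paper. Lemma \ref{newton} is an analogue of Ostrowski's theorem on
the Newton polytope of a product, and its proof varies that of \cite[Proposition 3.3]{DW08}.
The recursion along an edge in Section \ref{long} is modelled on \cite[Theorem 3.5]{DW05}
and \cite[Theorem 3.11]{DW08}. Similar methods are applied to Ricci solitons in \cite{QW}.
The main new ingredients are the parity argument of Lemma \ref{parity} and the systematic
use of the row next to an edge in Lemma \ref{row}.

\section{\bf Generalities and Plan of the Proof}

For $\{i,j,k\}=\{1,2,3\}$ we write
\[
 \alpha_i=-e_i,\qquad \beta_i=e_i-e_j-e_k,\qquad \gamma_{ij}=e_i-2e_j
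\]
for the vectors of types I, II and III. When $r=2$ we use the same names, appending a zero
third coordinate. These twelve vectors are the lattice points of the hexagon
$-2\leq x_i\leq1$ in the plane $\sum x_i=-1$, and the $\gamma_{ij}$ are its vertices:
\[
\begin{array}{l@{\qquad}ccccccc}
 x_1=1 & &\gamma_{13}& &\beta_1& &\gamma_{12}& \\[6pt]
 x_1=0 &\gamma_{23}& &\alpha_3& &\alpha_2& &\gamma_{32}\\[6pt]
 x_1=-1& &\beta_2& &\alpha_1& &\beta_3& \\[6pt]
 x_1=-2& & &\gamma_{21}& &\gamma_{31}& &
\end{array}
\]

Our only geometric input is the formula of Wang and Ziller \cite[\S1]{WZ},
\[
 {\sf S}=\frac12\sum_i\kappa_i\,e^{-q_i}-\frac14\sum_{i,j,k}[ijk]\,e^{q_k-q_i-q_j},
 \qquad \kappa_i\geq\sum_{j,k}[ijk].
\]
Here $[ijk]$ is the sum of the squares of the structure constants of $\g$ with respect to
orthonormal bases of $\p_i,\p_j,\p_k$, and it is symmetric in its indices. Collecting terms,
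we get $A_{\beta_i}=-\frac12[123]$, $A_{\gamma_{ij}}=-\frac14[ijj]$ and
$A_{\alpha_j}\geq[123]+\sum_{i\neq j}[ijj]$. This gives the following facts.
\begin{enumerate}
\item[(a)] $A_w>0$ for weights of type I, and $A_w<0$ for weights of types II and III.
\item[(b)] If one $\beta_i$ is a weight, then all vectors of types I and II are weights.
\item[(c)] If $\gamma_{ij}$ is a weight, then so is $\alpha_j$, and $d_j\geq2$.
\item[(d)] If $r=2$ and $\kf$ is not maximal, then $\gamma_{12}$ and $\gamma_{21}$ are not
both weights.
\end{enumerate}

A \emph{pair} will mean an unordered pair of elements of $\CC$, which may be equal. It
\emph{contributes} if its members are not $J$-orthogonal. Let $\Sigma$ be the set of sums
of contributing pairs.

\begin{lem}\label{newton}
Each vertex of $\conv(\Sigma)$ is the sum of exactly one contributing pair. Hence
$\conv(\Sigma)=\conv(d+\W)$.
\end{lem}

\begin{proof}
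Given a vertex $\xi$, choose a linear function $h$ which is injective on $\CC$ and whose
maximum on $\Sigma$ is attained at $\xi$. Suppose that $\xi=\bar a+\bar c=\bar a'+\bar c'$
for two different contributing pairs. Let $\bar a$ be the member on which $h$ is largest.
Then $h$ exceeds $h(\bar c)$ at each of $\bar a,\bar a',\bar c'$. So $\bar a+\bar a$,
$\bar a+\bar a'$ and $\bar a+\bar c'$ are not in $\Sigma$, which means that $\bar a$ is
orthogonal to $\bar a,\bar a'$ and $\bar c'$. It is then orthogonal to
$\bar c=\bar a'+\bar c'-\bar a$, a contradiction. By (\ref{eqF}) we conclude that
$\xi\in d+\W$. The inclusion $d+\W\subset\Sigma$ is also immediate from (\ref{eqF}).
\end{proof}

\begin{lem}\label{plane}
The function $\phi(\bar c)=\sum_i\bar c_i-\frac12(n-1)$ vanishes on $\CC$.
\end{lem}

\begin{proof}
By Lemma \ref{newton}, $\phi$ takes opposite values on the members of a contributing pair.
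In particular, elements with $\phi\neq0$ are null. Two such elements with the same value of
$\phi$ are orthogonal, hence proportional, hence equal, because a nonzero null vector has
nonzero coordinate sum.

Suppose $\phi(\bar a)\neq0$. Since $d+\W$ spans $\R^r$, so does $\CC$, and some
$\bar c\in\CC$ is not orthogonal to $\bar a$. Then $\phi(\bar c)=-\phi(\bar a)$ and
$\bar c$ is null. A nonzero null vector cannot be orthogonal to both $\bar a$ and $\bar c$,
so these are the only elements with $\phi\neq0$. All the others lie in the
$(r-2)$-dimensional space $\{\bar a,\bar c\}^\perp$. Thus
$\Sigma\subset\{\bar a+\bar c\}\cup\{\bar a,\bar c\}^\perp$ does not span $\R^r$, a
contradiction.
\end{proof}

We may therefore write $\bar c=\frac12(d+c)$, where $c$ runs over a set $C$ in the
hyperplane $\sum x_i=-1$. From now on we work in this hyperplane. Put $t_i=1/d_i$ and
\[
 \ip xy=\sum_i t_ix_iy_i,\qquad |x|^2=\ip xx,\qquad B(x,y)=1-\ip xy .
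\]
Then $4J(\bar a,\bar c)=B(a,c)$. With $f_c=\frac12F_{\bar c}$, equation (\ref{eqF}) becomes
\begin{equation}\label{eqf}
 \sum_{a+b=2x}B(a,b)f_af_b=A_x .
\end{equation}
A point $x$ is \emph{timelike}, \emph{null} or \emph{spacelike} according as $|x|<1$,
$|x|=1$ or $|x|>1$. If $x\neq y$ and neither is spacelike, then $B(x,y)>0$. Let
$P=\conv(\W)$ and $Q=\conv(C)$, so that $P\subset Q$. We shall use three rules constantly.
\begin{enumerate}
\item[(R1)] The midpoint $x$ of a contributing pair $\{a,b\}$ lies in $P$. If no other
contributing pair has this midpoint, then $x$ is a weight and $A_x$ has the sign of
$B(a,b)f_af_b$.
\item[(R2)] Points of $C$ outside $P$ are null, and null vertices of $Q$ lie outside $P$.
\item[(R3)] A non-null vertex of $Q$ is a weight, which is timelike if it is of type I and
spacelike otherwise. Moreover, $C$ contains no timelike vector of type III.
\end{enumerate}
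Rule (R1) follows from Lemma \ref{newton} and (\ref{eqf}). The other two come from the pairs
$\{c,c\}$ and fact (a). For (R2), note that a vertex of $Q$ lying in $P$ is a weight. For
the last assertion of (R3), note that a timelike $\gamma_{ij}\in C$ would lie in $P$ and so
be a vertex of $P$. Lemma \ref{newton} would then give $A_{\gamma_{ij}}>0$.

\begin{lem}\label{support}
Let $r=3$, let $L$ be a supporting line of $P$, and let $c$ be a null vertex of $Q$ lying on
$L$ or beyond it. Then no other point of $C$ lies beyond $L$. If $c$ lies beyond $L$, and
$w\in L$ is a weight with $B(c,w)\neq0$, then $2w-c\in C$.
\end{lem}

\begin{proof}
Another point beyond $L$ would be null. It would form with $c$ a contributing pair whose
midpoint is outside $P$. For the second claim, write $2w=a+b$ with $a,b\in C$. If both lay
on $L$, then both would be orthogonal to $c$ by (R1), and so would $w$. Hence one of them
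lies beyond $L$ and equals $c$.
\end{proof}

\begin{lem}\label{parity}
If $w$ is a weight and $a\neq w$ is a lattice point of the hyperplane with $a\equiv w$
modulo $2$, then $\ip a{w-a}<0$.
\end{lem}

\begin{proof}
Since $|w_i|\leq2$ and $a_i\equiv w_i$, we have $a_i(w_i-a_i)\leq0$ for each $i$. If equality
held throughout, $a$ would be obtained from $w$ by replacing an entry $-2$ by $0$. This
changes the coordinate sum.
\end{proof}

Now let $c$ be a null vertex and $E$ an edge of $Q$ at $c$. (If $r=2$, take $E=Q$.) Let
$c=c^{(0)},c^{(1)},\dots,c^{(N)}$ be the points of $C$ on $E$, in order. Any pair with
midpoint on $E$ consists of two of these points.

\begin{lem}\label{tangent}
We have $B(c,c^{(N)})\geq0$, and equality implies $N=1$.
\end{lem}

\begin{proof}
Put $w=c^{(N)}=c+T$ and $a=c^{(N-1)}=c+sT$, where $0\leq s<1$. Suppose that
$\lambda=\ip cT=-B(c,w)$ is nonnegative. Then $w$ is spacelike, so it is a weight by (R3).
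Also $\ip a{w-a}=(1-s)(\lambda+s|T|^2)\geq0$, so $\frac12(a+w)$ is not a weight, by Lemma
\ref{parity}. Hence (R1) gives $0=B(a,w)=-(1+s)\lambda-s|T|^2$, and $\lambda=s=0$.
\end{proof}

We call $E$ a \emph{chord} if both its ends are null. There are now three kinds of edge at
$c$, corresponding to the types (1A), (1B) and (2) of \cite{DW08}.
\begin{enumerate}
\item[(i)] $E$ is \emph{tangent} if $B(c,c^{(N)})=0$. Then $N=1$, and $c^{(1)}$ is a
spacelike weight of type II or III, which we call the \emph{tangent neighbour} of $c$.
\item[(ii)] $E$ is a \emph{simple chord} if it is a chord and $N=1$. Its midpoint is then a
weight.
\item[(iii)] Otherwise $E$ is \emph{long}. Then $E\cap P$ is a segment $[v,w]$ joining two
distinct weights. Here $v=\frac12(c+c^{(1)})$, while $w=\frac12(c^{(N-1)}+c^{(N)})$ if $E$
is a chord and $w=c^{(N)}$ if it is not.
\end{enumerate}
Edges of the first two kinds contain exactly one weight. At most one edge at $c$ is tangent.
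By Lemma \ref{tangent} we have $B(c,\cdot)\geq0$ on $Q$. So $B(c,b)>0$ for every $b\in C$
other than $c$ and its tangent neighbour, if it has one.

In Section \ref{long} we list the long edges, which already settles the case $r=2$. In
Section \ref{chords} we show that the midpoint of a simple chord must be of type I. The
remaining chords are treated in Section \ref{typeI}, where the classification is completed.
Existence and uniqueness are proved in Section \ref{exist}.

\section{\bf Listing of Long Edges}\label{long}

\begin{prop}\label{list}
Up to a permutation of the coordinates, a long edge is one of the following.
\[
\begin{array}{l|l|l|l|l}
 & c & v & w & \\ \hline
 {\rm (L1)} & (-1,0,0) & \alpha_3 & \gamma_{13} & N=1\\
 {\rm (L2)} & (1,-2,0) & \alpha_2 & \alpha_1 & N=1\\
 {\rm (L3)} & (-3,2,0) & \gamma_{21} & \alpha_1 & N=1\\
 {\rm (L4)} & (1,-2,0) & \beta_1 & \gamma_{13} & N=1\\
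 {\rm (L5)} & (-3,2,0) & \beta_2 & \gamma_{13} & N=1\\
 {\rm (L6)} & (1,2,-4) & \gamma_{23} & \alpha_1 & N=1\\
 {\rm (L7)} & (-1/3,\,4/3,\,-2) & \gamma_{23} & \gamma_{13} & d=(1,8,6)\\
 {\rm (L8)} & (1,\,-8/3,\,2/3) & \gamma_{12} & \gamma_{13} & d=(3,16,2)\\
 {\rm (L9)} & (1+\epsilon,-2-\epsilon,0) & \gamma_{12} & \gamma_{21} & \epsilon>0\\
 {\rm (L10)} & (-1,\epsilon,-\epsilon) & \beta_2 & \beta_3 & \epsilon>1
\end{array}
\]
In case {\rm (L10)} the edge is a chord, and the points $c^{(k)}$ are equally spaced.
\end{prop}

\begin{proof}
If $[v,w]$ contains more than three lattice points, then $v-w$ is a permutation of
$(3,-3,0)$ and we have (L9). Assume that it contains at most three. The only possible
weights on $E$ are then $v$, $w$ and $\mu=\frac12(v+w)$.

\case{A. The case $N=1$.} Here $c=2v-w$, and $v,w$ are the only weights on $E$. If $w$ is of
type II or III, then $|c|<|w|$ by (R3), so $|c_i|<|w_i|$ for some $i$. As $c\equiv w$ modulo
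$2$, this forces $w_i=-2$ and $v_i=-1$. We obtain (L1), (L4) and (L5). If $w=\alpha_1$, then
$v$ is not of type II, since by (b) $\alpha_1$ would not be a vertex. Nor is
$v=\gamma_{1j}$, since by (c) $\alpha_j$ would be a third weight on $E$. This leaves (L2),
(L3) and (L6).

\case{B. A recursion for $N\geq2$.} If $E$ is not a chord, then $B(c^{(N-1)},w)=0$.
Otherwise $\frac12(c^{(N-1)}+w)$ would be a weight, $c^{(N-1)}$ would be a lattice point,
and $[v,w]$ would contain four lattice points. The affine function $B(\cdot,w)$ is therefore
positive on $[c,c^{(N-1)})$ and negative at $w$, and $B(\cdot,c^{(N-1)})$ is positive on
$[c,w)$. So $w$ is spacelike and $c^{(1)},\dots,c^{(N-1)}$ are timelike. Whether or not $E$
is a chord, it follows that
\begin{equation}\label{pos}
 B(c^{(i)},c^{(j)})>0\qquad\text{for }0<i+j<2N-1 .
\end{equation}
Identify the line through $E$ with $\R$ so that $c^{(0)}=0$ and $c^{(1)}=1$. Then
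$v=\frac12$. Write $f_k$ for the coefficient of $c^{(k)}$, and let $\tau=\pm1$ be the sign
of $-A_v$. We claim that for $1\leq k\leq N$,
\begin{equation}\label{rec}
 c^{(k)}<2\mu\quad\Longrightarrow\quad c^{(k)}=k\ \text{ and }\ f_0f_k\text{ has the sign }-\tau^k .
\end{equation}
For $k=1$ this is (R1). Let $k\geq2$ and assume the claim for smaller indices. The pairs
$\{c^{(i)},c^{(k-i)}\}$ with $0<i<k$ have midpoint $k/2$, and their terms in (\ref{eqf}) all
have the sign $\tau^k$. If $c^{(k)}>k$, nothing cancels these terms. If $c^{(k)}<k$, then
$c^{(k)}$ is not an integer, and nothing cancels the term of $\{c^{(0)},c^{(k)}\}$. Either
way we obtain a weight strictly between $v$ and $\mu$, which is impossible. Hence
$c^{(k)}=k$, and (\ref{eqf}) at $k/2$ gives the sign of $f_0f_k$.

\case{C. The case $N\geq2$, with $E$ not a chord.} Now $c^{(N)}=w<2\mu$, so (\ref{rec})
applies to every $k$. If $N\geq3$, then by (\ref{pos}) the terms with midpoint
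$\frac12(N+1)$ all have the sign $\tau^{N+1}$. But this point is none of $v,\mu,w$. Hence
$N=2$, which gives $c=\frac13(4v-w)$ and $c^{(1)}=\frac13(2v+w)$. The conditions
$\ip{c^{(1)}}w=1=|c|^2$ become
\begin{equation}\label{thirds}
 \ip{2v+w}w=3,\qquad \ip{8v+w}{v-w}=0 .
\end{equation}
Recall that $w$ is spacelike and $v$ is timelike. If $w=\gamma_{13}$, then $t_3\leq\frac12$
and the first equation reads $(2v_1+1)t_1+4(1-v_3)t_3=3$. This leaves six choices of $v$. If
$w=\beta_1$, then $P$ contains all the $\beta_i$, which are spacelike. As $[v,w]$ is an edge
of $P$, we may take $v=\gamma_{13}$ or $\gamma_{23}$. The equations (\ref{thirds}) are as
follows.
\[
\begin{array}{c|c|l|l|l}
 w&v&\text{first equation}&\text{second equation}&\text{consequence}\\ \hline
 \gamma_{13}&\alpha_3&t_1+8t_3=3&t_1+10t_3=0&\text{no solution}\\
 \gamma_{13}&\alpha_2&t_1+4t_3=3&8t_2=t_1+4t_3&d_2=8/3\\
 \gamma_{13}&\beta_2&8t_3=3+t_1&14t_1+8t_2=10t_3&t_1=1,\ t_2<0\\
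 \gamma_{13}&\beta_1&3t_1+8t_3=3&4t_2=5t_3&d_3\geq5,\ d_1=2,\ d_3=16/3\\
 \gamma_{13}&\gamma_{23}&t_1+12t_3=3&t_1=8t_2&d=(1,8,6)\\
 \gamma_{13}&\gamma_{12}&3t_1+4t_3=3&t_3=8t_2&d=(3,16,2)\\
 \beta_1&\gamma_{13}&3t_1+t_2+5t_3=3&t_2=17t_3&1/2<t_1<1\\
 \beta_1&\gamma_{23}&t_1-t_2+5t_3=3&t_1=14t_2+17t_3&t_1>1
\end{array}
\]
As the $d_i$ are positive integers, only (L7) and (L8) survive.

\case{D. The case $N\geq2$, with $E$ a chord.} The points are equally spaced. For $N\geq3$
this follows by applying (\ref{rec}) with $k\leq N-1$ from both ends. For $N=2$ it holds
because otherwise $c^{(1)}$ and $\frac12(c^{(0)}+c^{(2)})$ would be two different weights
between $v$ and $w$. Consequently $|v|=|w|$, and $c=v+\lambda(v-w)$ with $\lambda=1/(2N-2)$.

Suppose one of $v,w$ is of type I, say $v=\alpha_1$. Then $|w|^2=t_1$ forces $w_1=0$, and
$|c|=1$ gives $d_1=(1+\lambda)^2+\lambda^2$. This is $\frac52$ if $N=2$ and lies strictly
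between $1$ and $2$ if $N\geq3$, a contradiction. Therefore $A_v$ and $A_w$ are negative. By
(\ref{rec}), the coefficients $f_1,\dots,f_{N-1}$ have one sign and $f_0,f_N$ have the
other. All terms with midpoint $\mu$ are then positive, so $\mu$ is a weight of type I, say
$\alpha_1$. The only vectors of type II or III with midpoint $\alpha_1$ are $\beta_2$ and
$\beta_3$, and we have (L10).
\end{proof}

If $r=2$, then $Q$ contains at least two weights and so is a long edge. It lies in a
coordinate plane, so it is one of (L1), (L2), (L3) and (L9). The last is excluded by (d).
The first three, together with $|c|=1$, give cases (3) and (4) of Theorem \ref{main}. In the
rest of the classification we take $r=3$.

\begin{cor}\label{corner}
Suppose one edge at the null vertex $c$ is among {\rm (L1)--(L9)}. Then $c$ has no tangent
neighbour. If both edges at $c$ are among {\rm (L1)--(L9)}, then both are of the form
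{\rm (L1)}.
\end{cor}

\begin{proof}
A tangent neighbour $x$ satisfies $\ip cx=1$, that is, $\sum t_ic_i(c_i-x_i)=0$. In
(L2)--(L6) and (L9), no $c_i$ lies in $(-2,0)$ or $(0,1)$, so every term of this sum is
nonnegative. They all vanish only if $x=c$. In (L7) and (L8), $\ip cx$ equals
$\frac13+\frac12x_2$ and $-\frac13-\frac12x_2$ respectively, and both are less than $1$. In
(L1) we have $d_1=1$, so $x_1=-1$ and $x$ is of type II. Then $c=\alpha_1$ is a weight by
(b), contrary to (R2).

In each of (L2)--(L9) the coordinates of $c$ are distinct, so $c$ and the row of the table
determine the edge. Two different rows can share a vertex only within the groups (L2), (L4)
and (L3), (L5), (L9). The edges (L2), (L3) and (L9) lie on the line $x_3=0$, while (L4) and
(L5) contain a weight of type II. By (b), such a weight puts points of $P$ on both sides of
that line. So two different edges at $c$ cannot arise in this way.
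\end{proof}

\section{\bf Case of Chords with Midpoint of Type II or III}\label{chords}

Let $[c,a]$ be a chord on which the points of $C$ are equally spaced, say $c+k\sigma$ for
$0\leq k\leq N$. Let $h$ be an affine function which vanishes on the chord and is positive
on the rest of $Q$. Let $\eta$ be the least positive value of $h$ on $C$. A \emph{string} is
a nonempty intersection of $C\cap\{h=\eta\}$ with a coset of $\Z\sigma$, ordered in the
direction of $\sigma$. A \emph{source} is a weight at which $h=\eta/2$.

\begin{lem}\label{row}
Every weight off the chord has $h\geq\eta/2$. The first point $b$ of a string is either the
tangent neighbour of $c$, or is such that $\frac12(b+c)$ is a source. The same holds for the
last point $b'$, with $a$ in place of $c$.
\end{lem}

\begin{proof}
A weight off the chord is the midpoint of two points of $C$, at least one of which has
$h\geq\eta$. A pair with sum $b+c$ must have the form $\{b-k\sigma,c+k\sigma\}$ with
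$k\geq0$, and $k=0$ because $b$ is first. Now apply (R1). The argument for $b'$ is the same.
\end{proof}

\begin{prop}\label{nochord}
The midpoint of a simple chord is of type I.
\end{prop}

\begin{proof}
Suppose not. Write $c=m-\delta$ and $a=m+\delta$, so that $\sigma=2\delta$,
$\ip m\delta=0$ and $|m|^2+|\delta|^2=1$. We may assume that $m=\gamma_{13}$, or that
$m=\beta_1$ and $t_2\geq t_3$. Take $h(x)=\ip m{m-x}$. This vanishes on the chord, and it is
positive at the weight $\alpha_3$, so it is positive at every weight other than $m$. The
values we need are these.
\[
\begin{array}{c|cccccc}
 m=\gamma_{13}&\gamma_{23}&\beta_1&\gamma_{12}&\alpha_3&\beta_2&\gamma_{32}\\ \hline
 h&t_1&2t_3&4t_3&t_1+2t_3&2t_1+2t_3&t_1+6t_3
\end{array}
\]
\[
\begin{array}{c|cccccc}
 m=\beta_1&\gamma_{12}&\gamma_{13}&\gamma_{32}&\alpha_2&\alpha_3&\gamma_{23}\\ \hline
 h&t_3-t_2&t_2-t_3&t_1-t_2+2t_3&t_1+t_3&t_1+t_2&t_1+2t_2-t_3
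\end{array}
\]
If $m=\gamma_{13}$, then $\eta/2\leq h(\alpha_3)$. So the sources are among
$\gamma_{23},\beta_1,\gamma_{12},\alpha_3$, and a tangent neighbour lying in a string is
among $\gamma_{23},\beta_1,\gamma_{12},\beta_2,\gamma_{32}$.

If $m=\beta_1$, then $\gamma_{12}$ is not a weight and $\eta/2\leq h(\alpha_2)$. So the
sources are among the last five vectors in the second table, and the last four of these are
listed in weakly increasing order of $h$. All the $\beta_i$ are timelike, so a tangent
neighbour lying in a string is among $\gamma_{13},\gamma_{23},\gamma_{32}$.

For a tangent neighbour $v$ of $c$, the condition $\ip cv=1$ reads
\begin{equation}\label{tan}
 -\ip\delta v=1-\ip mv=|\delta|^2+h(v).
\end{equation}
For a tangent neighbour of $a$, replace $\delta$ by $-\delta$. Fix a string, with ends $b$
and $b'=b+2j\delta$. By Lemma \ref{row} there are three cases. We interchange $c$ and $a$
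freely.

\case{A. Both ends are tangent neighbours.} By (\ref{tan}) we have $j\geq1$ and
$\ip\delta{b+b'}=0$. So $b$ and $b'$ are distinct, with $h(b)=h(b')$ and $|b|=|b'|$.

For $m=\gamma_{13}$ the possible ends, and the two conditions on them, are
\[
\begin{array}{ll@{\qquad}ll}
 \{\gamma_{23},\beta_1\}:&t_1=2t_3,\ t_1=3t_3;&
 \{\gamma_{23},\gamma_{12}\}:&t_1=4t_3,\ t_1+3t_2=4t_3;\\
 \{\beta_2,\gamma_{12}\}:&t_1=t_3,\ t_3=3t_2;&
 \{\beta_2,\gamma_{32}\}:&t_1=4t_3,\ t_1=3t_2 .
\end{array}
\]
The first two systems are inconsistent. The last two give $t_2<3t_3$, so that
$|\beta_2|<|m|<1$, whereas a tangent neighbour is spacelike.

For $m=\beta_1$, the ends $\{\gamma_{13},\gamma_{32}\}$ would require
$2t_2=t_1+3t_3=4t_2$. The only other possibility is $b=\gamma_{23}$, $b'=\gamma_{32}$ with
$t_2=t_3$. Then $2j\delta=(0,-3,3)$, and (\ref{tan}) gives $9=2j(d_2-1)$, which is absurd.

\case{B. Exactly one end is a tangent neighbour.} Say $v=b$ is the tangent neighbour of $c$,
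and $w=\frac12(b'+a)$ is a source. Then $h(v)=2h(w)$, and
\[
 \Delta:=2w-m-v=\nu\delta,\qquad\text{where }\nu=2j+1 .
\]
If $\nu=1$, then $c=v+2(m-w)\equiv v$ modulo $2$, and $\ip c{v-c}=0$ contradicts Lemma
\ref{parity}. So $\nu$ is odd and at least $3$. From (\ref{tan}) we get
\begin{equation}\label{nu}
 \nu\,(1-\ip mv)=-\ip\Delta v .
\end{equation}

Let $m=\beta_1$. By (\ref{tan}) and the Cauchy--Schwarz inequality,
$|\delta|\,|v-m|\geq|\delta|^2+h(v)$, and therefore $|v-m|^2\geq4h(v)$. This says
$3t_2\leq5t_3$ if $v=\gamma_{13}$, and $3t_1+4t_2\leq5t_3$ if $v=\gamma_{23}$. It follows
that $h(v)<2h(\gamma_{32})$ for all three choices of $v$, and so $w=\gamma_{13}$. Now
$h(v)=2h(w)$ forces $v=\gamma_{32}$ and $3t_2=t_1+4t_3$. Thus $\Delta=(1,3,-4)$, and
(\ref{nu}) gives
\[
 \nu=\frac{6t_2+4t_3}{1-2t_2+t_3}.
\]
We have $t_3<t_2$ and $|m|^2=4t_2-3t_3<1<4t_2+t_3=|v|^2$, so $d_2=3$ or $4$. Accordingly
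$\nu=6-\frac6{d_3+3}$ or $\nu=3+\frac2{d_3+2}$. As $d_3\geq4$, neither is an integer.

Let $m=\gamma_{13}$. We cannot have $(v,w)=(\gamma_{12},\beta_1)$, since then $\Delta=0$.
Nor can we have $(v,w)=(\beta_2,\gamma_{12})$, since then $\beta_1$ is a weight with
$h(\beta_1)<h(w)$. The remaining solutions of $h(v)=2h(w)$ are as follows, where
$D=|\det(m,v,w)|$.
\[
\begin{array}{c|c|c|c|c}
 v&w&d_3/d_1&\Delta&D\\ \hline
 \gamma_{23}&\beta_1&4&(1,-3,2)&1\\
 \gamma_{23}&\gamma_{12}&8&(1,-5,4)&2\\
 \beta_1&\gamma_{23}&1&(-2,3,-1)&1\\
 \gamma_{12}&\gamma_{23}&2&(-2,4,-2)&2\\
 \beta_2&\beta_1&1&(2,-3,1)&2\\
 \gamma_{32}&\gamma_{12}&2&(1,-2,1)&2\\
 \gamma_{32}&\alpha_3&2&(-1,2,-1)&2\\
 \gamma_{32}&\gamma_{23}&6&(-1,4,-3)&3
\end{array}
\]
The affine function $B(c,\cdot)$ takes the values $0$, $|\delta|^2$ and $(j+1)|\delta|^2$ at
$v$, $m$ and $w$. By Cramer's rule, $\alpha_3$ is an affine combination of these three points
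with coefficients in $\frac1D\Z$. Hence $B(c,\alpha_3)=1+c_3/d_3$ lies in
$\frac1D|\delta|^2\,\Z$. In every row, $d_3|\delta|^2=d_3-4-d_3/d_1$ is an integer, so
$Dc_3$ is an integer. Since $c_3=-2-\Delta_3/\nu$, we conclude that $\nu$ divides
$D\Delta_3$. This rules out the first seven rows, where $|D\Delta_3|$ is a power of $2$. In
the last row, (\ref{nu}) reads $\nu(1+2t_3)=8t_2+3t_3$, with $t_3\leq\frac16$. As
$\nu\geq3$, we need $t_2>\frac38$, and so $t_2=\frac12$ by (c). But then $3<\nu<4$.

\case{C. Neither end is a tangent neighbour.} Put $b^{(k)}=b+2k\delta$, and let $g_k$ be its
coefficient, taken to be $0$ if $b^{(k)}\notin C$. For $0\leq k\leq j$, both $B(c,b^{(k)})$
and $B(a,b^{(k)})$ are positive. Since $A_m<0$, we may assume $f_c>0>f_a$. Equation
(\ref{eqf}) at $w^{(k)}=\frac12(b+c)+k\delta$ is
\[
 2B(c,b^{(k)})f_c\,g_k+2B(a,b^{(k-1)})f_a\,g_{k-1}=A_{w^{(k)}},\qquad 0\leq k\leq j+1 .
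\]
If no right-hand side were positive, induction would give $g_0,\dots,g_j\leq0$. Then $g_j<0$,
and the last equation would fail. In the same way, some right-hand side is negative. So the
progression $w^{(0)},\dots,w^{(j+1)}$, whose step is $\delta$ and whose ends are sources,
contains a source of type I and a source of type II or III.

\emph{Let $m=\gamma_{13}$.} The sources must be exactly $\alpha_3$ and $\gamma_{12}$, with
$t_1=2t_3$. We may take $\delta=\frac1k(1,-2,1)$ for a positive integer $k$, and then
\[
 b'=2\gamma_{12}-a=\Big(1-\frac1k,\,-4+\frac2k,\,2-\frac1k\Big),\qquad
 1-|b'|^2=\frac4k\big(t_1-4(k-1)t_2\big).
\]
If $k=1$, then $b'=\gamma_{32}$ is timelike, contrary to (R3). If $k\geq2$, then $b'$ is
outside the hexagon and hence null, so $4t_2=t_1/(k-1)$. Now $|m|^2+|\delta|^2=1$ gives
$d_1=3+k^{-2}\big(\frac32+\frac1{k-1}\big)$, which lies strictly between $3$ and $4$.

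\emph{Let $m=\beta_1$ and $t_2>t_3$.} The sources must be $\alpha_2$ and $\gamma_{13}$, with
$t_2=t_1+2t_3$. Also $\gamma_{32}$ is not a weight, as $h(\gamma_{32})=0$, so the line
$x_2=-1$ supports $P$. We may take $\delta=\frac1k(-1,-1,2)$ for a positive integer $k$.
Then $a$ lies beyond this line, and by Lemma \ref{support} the set $C$ contains
\[
 y=2\beta_3-a=\Big(-3+\frac1k,\,-1+\frac1k,\,3-\frac2k\Big),\qquad
 1-|y|^2=\frac8k\big((1-k)t_1+(2-k)t_3\big).
\]
If $k=1$, then $y=\gamma_{31}$ is timelike, contrary to (R3). If $k\geq2$, then $y$ is
spacelike and outside the hexagon, contrary to (R2).

\emph{Let $m=\beta_1$ and $t_2=t_3$.} The sources lie on the line $x_1=0$. By symmetry we
may assume that $w^{(0)}=\gamma_{23}$ and $\delta=(0,-\epsilon,\epsilon)$ with $\epsilon>0$.
The progression reaches $\alpha_3$ or $\alpha_2$, so either $\epsilon\leq1$ or $\epsilon=2$.
We have
\[
 c=(1,-1+\epsilon,-1-\epsilon),\qquad b=2\gamma_{23}-c=(-1,3-\epsilon,-3+\epsilon).
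\]
If $\epsilon\leq1$, then $b$ is outside the hexagon and $|b|>|c|$, contrary to (R2). If
$\epsilon=2$, then $c=(1,1,-3)$ lies on the line $x_2=1$, which contains the weights
$\gamma_{23}$ and $\beta_2$. By Lemma \ref{support} this line supports $Q$, so it carries a
long edge at $c$. But $c$ does not occur in Proposition \ref{list}.
\end{proof}

\section{\bf Case of Chords with Midpoint of Type I}\label{typeI}

A simple chord with midpoint $\alpha_1$ is orthogonal to $\alpha_1$ with respect to
$\ip\cdot\cdot$, so it lies on the line $x_1=-1$. The same line carries the chord (L10). We
call a chord of either kind, on any of the lines $x_i=-1$, \emph{special}. By Propositions
\ref{list} and \ref{nochord}, every edge at a null vertex is tangent, special, or one of
(L1)--(L9).

Consider a special chord on $x_1=-1$. Its ends are $c=(-1,\epsilon,-\epsilon)$ and
$a=(-1,-\epsilon,\epsilon)$, where $\epsilon>0$ and
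\begin{equation}\label{eps}
 \epsilon^2(t_2+t_3)=1-t_1 .
\end{equation}
Its step is $\sigma=(0,-\theta,\theta)$. If the chord is simple, then $\theta=2\epsilon$ and
there are no weights of type II. In case (L10), $\theta=2\epsilon-2$ and the weights of type
II are timelike. Each end has a coordinate $-1$ and no zero coordinate, so it does not occur
in (L1)--(L9). Hence the second edge at either end is tangent or special, and it can be
special only if $\epsilon=1$.

\begin{prop}\label{special}
Neither end of a special chord has a tangent neighbour.
\end{prop}

\begin{proof}
Let $v$ be a tangent neighbour of $c$. It is of type III, and
$-t_1v_1+\epsilon(t_2v_2-t_3v_3)=1$. As $t_1\leq\frac12$ by (\ref{eps}), $v$ is one of
$\gamma_{21},\gamma_{23},\gamma_{13}$. By symmetry, a tangent neighbour of $a$ is one of
$\gamma_{31},\gamma_{32},\gamma_{12}$.

Suppose $v=\gamma_{21}$ or $\gamma_{23}$, and apply Lemma \ref{row} with $h=|x_1+1|$. Then
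$\eta\leq h(v)=1$, so there are no sources. Every string therefore runs from $v$ to the
tangent neighbour $v'$ of $a$, which must be $\gamma_{31}$ or $\gamma_{32}$ respectively.
Comparing $\ip cv=1$ with $\ip a{v'}=1$ gives $t_2=t_3$.

If $v=\gamma_{21}$, then $1/\theta$ is an integer. The chord is simple, since $Q$ lies in
$x_1\leq-1$ and so does not contain $\beta_1$. From $\epsilon t_2=1-2t_1$ and (\ref{eps}) we
get $2\epsilon(1-2t_1)=1-t_1$. Thus $\theta=2\epsilon>1$, a contradiction.

If $v=\gamma_{23}$, then $3/\theta$ is an integer. But $\ip cv=1$ gives $3\epsilon=d_2$. So
$3\theta$ is an even integer, and it cannot divide $9$.

Finally let $v=\gamma_{13}$. Then $2\epsilon t_3=1+t_1$, and $\epsilon>1$ because
$d_3\geq2$. The second edge at $a$ is therefore tangent. By symmetry with the cases just
excluded, it ends at $\gamma_{12}$. Hence $2\epsilon t_2=1+t_1$ as well, and (\ref{eps})
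becomes $\epsilon(1+t_1)=1-t_1$, which is impossible.
\end{proof}

We can now complete the classification. Suppose first that $Q$ has a special chord. By
Proposition \ref{special}, both adjacent edges are special, and all three have $\epsilon=1$.
So $Q$ is the triangle $\beta_1\beta_2\beta_3$, and its sides are simple chords. The
vertices are null, so $t_1+t_2+t_3=1$, whose solutions are $d=(3,3,3)$, $(2,4,4)$ and
$(2,3,6)$ up to order. The only other lattice points of $Q$ are the midpoints $\alpha_i$,
so $\W=\{\alpha_1,\alpha_2,\alpha_3\}$. An interior point $b\in C$ would be timelike, and
$\frac12(b+\beta_1)$ would have positive first coordinate, contrary to (R1). This is case
(1) of Theorem \ref{main}.

Suppose now that there is no special chord, and let $c$ be a null vertex. At least one edge
at $c$ is among (L1)--(L9), so by Corollary \ref{corner} both are of the form (L1). Thus we
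may take $c=\alpha_1$ and $d_1=1$, with edges ending at $\gamma_{12}$ and $\gamma_{13}$.
Then $Q$ lies in the region $x_2,x_3\leq0$. As $\alpha_1$ is not a weight, neither is
$\beta_1$, and so $\W=\{\alpha_2,\alpha_3,\gamma_{12},\gamma_{13}\}$. Every $b\in C$ other
than $c$ has $B(c,b)>0$, so $b_1\geq1$ by (R1). If $b_1>1$, then $b$ is spacelike and outside
$P$, contrary to (R2). Hence $b_1=1$, and $\{c,b\}$ is the only pair with its midpoint. That
midpoint is $\alpha_2$ or $\alpha_3$, so $C=\{\alpha_1,\gamma_{12},\gamma_{13}\}$. This is
case (2).

\section{\bf Existence and Uniqueness}\label{exist}

It remains to solve (\ref{eqf}) for the sets $C$ we have found. In case (1) the equations are
\[
 2B(\beta_i,\beta_j)f_{\beta_i}f_{\beta_j}=A_{\alpha_k},\qquad\{i,j,k\}=\{1,2,3\}.
\]
They prescribe positive values for the three products, so they have a solution, which is
unique up to sign.

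In cases (3) and (4) we have $C=\{c,w\}$, and the equations are
\[
 B(w,w)f_w^2=A_w,\qquad 2B(c,w)f_cf_w=A_{(c+w)/2}.
\]
If $w=(0,-1)$, then $B(w,w)=1-t_2>0$, and $B(c,w)$ is $1+t_2$ or $1-3t_2$, where $d_2>9$ in
the second instance. If $w=(1,-2)$, then $B(w,w)=-4t_2$ and $B(c,w)=2$. By (a) there is
again a solution, unique up to sign.

In case (2) we have $B(\gamma_{12},\gamma_{13})=0$, and the equations are
\[
 -4t_jf_{\gamma_{1j}}^2=A_{\gamma_{1j}},\qquad 4f_{\alpha_1}f_{\gamma_{1j}}=A_{\alpha_j},
 \qquad j=2,3 .
\]
Each $j$ gives $f_{\alpha_1}^2=-A_{\alpha_j}^2/(4d_jA_{\gamma_{1j}})>0$. So a solution
exists exactly when (\ref{euler}) holds, and it is then unique up to sign.

The classification shows that $\W$ and $d$ determine $C$ when there is a null vertex, unless
$d=(5,5)$ in case (3), where the two summands may be interchanged. Suppose finally that one
of our orbits has a superpotential without a null vertex. Then $Q=P$, and $\alpha_2$ is a
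timelike vertex, so $d_2\geq2$. Consider the edge $[\alpha_2,\alpha_3]$ in cases (1) and
(2), or $P$ itself in cases (3) and (4). It has no interior weights. By (R1), the point
$b\in C$ next to $\alpha_2$ on it satisfies $B(\alpha_2,b)=0$, that is, $b_2=-d_2$. This is
possible only in case (4) with $d_2=2$, and then $d_1=1$. The proof of Theorem \ref{main} is
complete. \qed

\begin{rmk}\label{examples}
The following examples justify Remark \ref{reading}.

(a) For $G/K=O(3)/O(1)^3$ we have $d=(1,1,1)$, the weights are the $\alpha_i$ and the
$\beta_i$, and $A_{\alpha_i}=-2A_{\beta_i}$. Equation (\ref{eqf}) is solved by $C=\W$, with
$f_{\beta_i}=f$, $f_{\alpha_i}=-2f$ and $2f^2=-A_{\beta_i}$. The points $\alpha_i$ are null
but are not vertices, and the orbit is not in the list. In \cite{DW11} this orbit is counted
among the examples without null weights.

(b) Let $G/K$ be the circle bundle $(SU(2)\times SU(2))/U(1)$ over $S^2\times S^2$ with
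Euler class $(k,l)$, where $0<k<l$ are coprime. Then $\W$ and $d=(1,2,2)$ are as in case
(2). With the same metric on both factors of $G$, we have $A_{\alpha_2}=A_{\alpha_3}$ and
$A_{\gamma_{12}}/A_{\gamma_{13}}=k^2/l^2$. So (\ref{euler}) fails, and there is no
superpotential of scalar curvature type.

(c) In case (3) with $d=(5,5)$, the set $C=\{(1,-2),(-1,0)\}$ gives a second superpotential.
In case (4) with $d=(1,2)$ we have $B(\alpha_2,\gamma_{12})=0$, and $C=\W$ gives
superpotentials without a null vertex. This is the hyperk\"ahler example in the
classification of \cite{DW05}.
\end{rmk}

\begin{thebibliography}{DW11}

\bibitem[DW00]{DW00} A. Dancer and M. Wang, \emph{The cohomogeneity one Einstein equations
from the Hamiltonian viewpoint}, J. Reine Angew. Math. {\bf 524} (2000), 97--128.

\bibitem[DW05]{DW05} A. Dancer and M. Wang, \emph{Superpotentials and the cohomogeneity one
Einstein equations}, Comm. Math. Phys. {\bf 260} (2005), 75--115.

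\bibitem[DW08]{DW08} A. Dancer and M. Wang, \emph{Classification of superpotentials},
Comm. Math. Phys. {\bf 284} (2008), 583--647; arXiv:0704.0210.

\bibitem[DW11]{DW11} A. Dancer and M. Wang, \emph{Classifying superpotentials: three
summands case}, J. Geom. Phys. {\bf 61} (2011), 675--692; arXiv:0909.1975.

\bibitem[QW]{QW} Q. S. Wang, \emph{Classification of superpotentials for cohomogeneity one
Ricci solitons}, arXiv:2404.02050.

\bibitem[W]{W} M. Wang, \emph{Einstein metrics from symmetry and bundle constructions: a
sequel}, arXiv:1208.4736.

\bibitem[WZ]{WZ} M. Wang and W. Ziller, \emph{Existence and non-existence of homogeneous
Einstein metrics}, Invent. Math. {\bf 84} (1986), 177--194.

\end{thebibliography}

\end{document}
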